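\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\chase}{\mathit{chase}}
\newcommand{\cloud}{\mathit{cloud}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\SemGHW}{\mathsf{SemGHW}}
\newcommand{\SemTW}{\mathsf{SemTW}}
\newcommand{\NP}{\textsc{np}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\textbf{Folding the Chase:\\ Semantic Width of Conjunctive Queries\\
under Keys and Functional Dependencies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chase under \emph{functional dependencies (FDs)} always terminates, so
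equivalence of two conjunctive queries under FDs is decidable. It has been open
whether one can also decide if a query is equivalent, under keys or FDs, to
\emph{some} acyclic query, or to some query of generalized hypertree width at
most $k$. This paper answers the question for every $k$. The problem is
undecidable for each $k\geq1$, already over a fixed schema of arity three with
at most one key per predicate. Keys with one attribute suffice for $k=1$, and
keys with two attributes suffice for $k\geq2$. We then show that the remaining
case, unary FDs and $k\geq2$, is \NP-complete at every arity. For this we adapt
the \emph{clouds} of the guarded chase and prove that an equivalent query of
width $k$, if there is one, can be chosen of polynomial size. We obtain
corresponding results for treewidth.
\end{abstract}

\section{Introduction}

This paper studies a basic question of semantic query optimization: given a
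conjunctive query and the keys of the schema, can the query be replaced by one
that is easy to evaluate? Conjunctive query evaluation is
\NP-complete~\cite{CM77}. It becomes polynomial for acyclic queries~\cite{Yan81}
and, more generally, for queries of bounded generalized hypertree
width~\cite{GLS02,CD05}. A query of large width may still be equivalent to one
of width $k$ on all databases that satisfy a set $\Sigma$ of constraints. We
then say that it has \emph{semantic width} at most $k$ under $\Sigma$, and for
$k=1$ that it is \emph{semantically acyclic}.

Without constraints, recognizing such queries is
\NP-complete~\cite{DKV02,BFGP20}. The problem under constraints was studied by
Barcel\'o, Gottlob and Pieris~\cite{BGP16}, by Figueira~\cite{Fig16}, and
jointly by these authors in~\cite{BFGP20}. It is decidable for guarded,
non-recursive and sticky tuple-generating dependencies (TGDs). It is
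undecidable for full TGDs and for arbitrary equality-generating dependencies
(EGDs).

Less is known about keys, the most common constraints in practice. If all
predicates have arity at most two, semantic acyclicity is
\NP-complete~\cite{BGP16}, and semantic width $k$ is decidable in elementary
time~\cite{BFGP20}. For \emph{treewidth}, unary FDs and bounded arity, there is
a doubly exponential algorithm~\cite{Fig16}. These works leave open whether the
problem is decidable for keys or FDs over arbitrary schemas, and to our
knowledge it has remained open since.

\medskip

Our starting point is the way Cal\`\i, Gottlob and Kifer~\cite{CGK13} control
the infinite chase under guarded TGDs. That chase is a tree, and what grows
below an atom is determined by a finite object, the \emph{cloud} of the atom.
A query match can be trimmed to a small part of the tree, and polynomially many
clouds lead to an \NP{} bound. We apply this idea to the search for an
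equivalent query. Every candidate of width $k$ for a query $Q$ maps into a tree
of copies of small pieces of $Q$, like the trees that a guarded chase produces.
The FDs fold this tree by identifying variables. Decidability turns on whether
the folded tree can still be described by finite clouds.

In Section~\ref{sec:acyclic}, we show that for $k=1$ it cannot. A simplicial
complex can be written as a query whose acyclic unfolding is folded by unary
keys into the universal cover of the complex. The query is semantically acyclic
exactly when the complex is simply connected, which is undecidable
(Theorem~\ref{thm:acyclic}).

In Section~\ref{sec:lower}, we extend undecidability to every $k\geq2$, using
keys with two attributes (Theorem~\ref{thm:higher}). This needs a further
construction, because a query of width two can close any cycle.

In Section~\ref{sec:upper}, we turn that ability into an algorithm. Under unary
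FDs and for $k\geq2$, the cloud of each piece can be made a subset of the
variables of $Q$. This gives equivalent queries of polynomial size and
membership in \NP{} (Theorem~\ref{thm:np}).

Section~\ref{sec:tw} treats treewidth. It lowers the doubly exponential bound
of~\cite{Fig16} to \NP{} for $k\geq2$, and it proves undecidability under keys
for $k\geq4$.

Figure~\ref{fig:results} summarizes the results. All queries in this paper are
Boolean.

\begin{figure}[t]
\centering
\begin{tabular}{|l||c|c|}
\hline
\textbf{Keys or FDs} & $k=1$ & every fixed $k\geq2$\\ \hline\hline
arity at most 2 & \NP-complete~\cite{BGP16} & \NP-complete (Thm.~\ref{thm:np})\\ \hline
unary, any arity & undecidable (Thm.~\ref{thm:acyclic}) & \NP-complete (Thm.~\ref{thm:np})\\ \hline
arbitrary & undecidable (Thm.~\ref{thm:acyclic}) & undecidable (Thm.~\ref{thm:higher})\\ \hline
\end{tabular}
\caption{Deciding semantic generalized hypertree width at most $k$. The
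undecidability results hold for fixed sets of keys over schemas of arity three.}
\label{fig:results}
\end{figure}

\section{Preliminaries}

\subsection{Instances, Queries and Homomorphisms}

A \emph{schema} is a finite set of predicates with arities. An \emph{instance}
is a possibly infinite set of atoms over a schema. A \emph{(Boolean conjunctive)
query} is a finite nonempty instance whose elements are variables. We write
$|Q|$ for the number of atoms of $Q$, and $\vars(\alpha)$ for the set of
variables of an atom $\alpha$. A \emph{homomorphism} from $A$ to $B$ is a map on
elements that sends atoms of $A$ to atoms of $B$. We write $A\to B$ if there is
one. A query $Q$ is true in $B$ if $Q\to B$.

\subsection{Dependencies and the Chase}

An \emph{FD} has the form $r\colon I\to j$, where $I$ is a nonempty set of
positions of the predicate $r$ and $j$ is a position. An instance satisfies it
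if any two $r$-atoms that agree on $I$ also agree on $j$. The FD is \emph{unary}
if $|I|=1$. The \emph{key} $I$ for $r$ consists of the FDs $r\colon I\to j$ for
all $j$. In a \emph{set of keys} we allow at most one key per predicate.

Let $\Sigma$ be a set of FDs. The query $\chase(Q,\Sigma)$ is obtained from $Q$
by identifying variables for as long as some FD requires it. It is computable in
polynomial time and satisfies $\Sigma$. Every homomorphism from $Q$ to an
instance satisfying $\Sigma$ factors through the natural map
$Q\to\chase(Q,\Sigma)$. We write $Q\equiv_\Sigma Q'$ if $Q$ and $Q'$ are true in
the same finite instances satisfying $\Sigma$. In particular
$Q\equiv_\Sigma\chase(Q,\Sigma)$. The following is standard~\cite{AHV95}.

\begin{lemma}\label{lem:chase}
Suppose that $Q$ satisfies $\Sigma$. Then $Q'\equiv_\Sigma Q$ iff $Q'\to Q$ and
$Q\to\chase(Q',\Sigma)$. In that case $Q'\to B$ implies $Q\to B$ for every
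finite or infinite instance $B$ that satisfies $\Sigma$.
\end{lemma}

\subsection{Tree Decompositions and Decision Problems}

A \emph{tree decomposition} $(T,\chi)$ of $Q$ is a finite tree $T$ with a set
$\chi(m)$ of variables, called a \emph{bag}, at each node $m$. The variables of
each atom must lie in one bag, and the nodes whose bags contain a given variable
must form a connected subtree.

The query has \emph{treewidth} at most $k$ if it has a decomposition whose bags
have size at most $k+1$. It has \emph{generalized hypertree width (ghw)} at most
$k$ if it has a decomposition in which each bag is \emph{covered} by at most $k$
atoms of $Q$, that is, contained in the union of their sets of variables. It is
\emph{acyclic} if its ghw is at most one.

\begin{definition}
Fix $k\geq1$. The problem $\SemGHW_k$ asks, given $Q$ and $\Sigma$, whether
there is a query $Q'\equiv_\Sigma Q$ of ghw at most $k$. Such a $Q'$ is called a
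\emph{witness}. The problem $\SemTW_k$ is defined in the same way for treewidth.
\end{definition}

\subsection{Complexes and Covers}

A \emph{complex} is a simple undirected graph with a set of cycles of length
three or four, called \emph{cells}. An \emph{elementary homotopy} inserts into a
walk, or deletes from it, a subwalk that crosses an edge and returns at once, or
that goes once around a cell. Two walks are \emph{homotopic} if they are related
by a finite sequence of such steps. A closed walk is \emph{null-homotopic} if it
is homotopic to an empty walk. A connected complex is \emph{simply connected} if
all closed walks are null-homotopic or, equivalently, if any two walks with the
same ends are homotopic.

All our simplicial complexes have dimension at most two. Their \emph{simplices}
are their vertices, edges and triangles, viewed as sets of vertices, and their
cells are their triangles. For them, the above notions agree with the
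topological ones~\cite{Spa66}.

A connected simplicial complex $X$ has a \emph{universal cover}. This is a
connected simplicial complex $\widetilde X$ with a projection onto $X$ that is
injective on each simplex. Let $F_v$ be the set of vertices above $v$. The cover
has the following properties~\cite{Spa66}.
\begin{itemize}
\item If $s$ is a simplex of $X$, $v\in s$ and $\tilde v\in F_v$, then exactly
one simplex containing $\tilde v$ projects onto $s$. It is called a \emph{lift}
of $s$. Walks therefore lift uniquely once their first vertex is lifted.
\item A lift of a closed walk is closed iff the walk is null-homotopic.
\end{itemize}

\section{Semantic Acyclicity under Keys: Undecidability}\label{sec:acyclic}

We first fix the undecidable problem from which we reduce. We then translate
complexes into queries, in enough generality for Section~\ref{sec:lower} too.

\subsection{Hard Complexes}

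The Adian--Rabin theorem~\cite{Adi57,Rab58} implies that it is undecidable
whether a finite presentation defines the trivial group. We need the usual
topological form of this fact with two additional properties. Bounded degree
will give a fixed schema. The condition on short walks is used only in
Section~\ref{sec:lower}.

\begin{lemma}\label{lem:hard}
There is a constant $d$ such that the following problem is undecidable for every
$n$. The input is a finite connected simplicial complex $X$ in which all
vertices have degree at most $d$ and all closed walks of length at most $n$ are
null-homotopic. The question is whether $X$ is simply connected.
\end{lemma}

\begin{proof}
Take a presentation with $g\geq1$ generators. Let $\Gamma$ be the ladder graph
with $g+1$ rungs. Its degree is at most three, and its fundamental group is free
of rank $g$. Write the nonempty relators as closed walks of positive length at a
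vertex $b$ of $\Gamma$.

For a large integer $H$, triangulate $\Gamma\times[0,H]$ by placing vertices at
the integer levels and splitting each square along a diagonal. Give each relator
its own interval of levels, disjoint from the others. Replace the relator by the
closed walk that alternately follows its next edge and climbs one level, and
finally descends along $\{b\}\times[0,H]$. This walk is freely homotopic to the
relator. Together, these walks pass through each vertex at most twice.

Glue a disc along each such walk $c_0\dots c_{r-1}$ as follows. Add new vertices
$c'_0,\dots,c'_{r-1}$ and the triangles $\{c_i,c_{i+1},c'_i\}$ and
$\{c_{i+1},c'_i,c'_{i+1}\}$, with indices modulo $r$. Then fill the polygon
$c'_0\dots c'_{r-1}$ with a zigzag triangulation, which has at most two
diagonals at each vertex. By van Kampen's theorem, the fundamental group of the
resulting complex $X_0$ is the presented group. The degree of $X_0$ is bounded
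by an absolute constant. Hence there is also an absolute constant $f\geq2$ such
that each edge lies in at most $f$ triangles.

Now repeatedly cut each edge in two and each triangle in four, using midpoints.
This preserves the underlying space, the degrees of existing vertices, and the
bound $f$. New vertices have degree at most $2+2f$, so degrees stay bounded.
After $i$ rounds, each barycentric coordinate of $X_0$ changes by at most
$2^{-i}$ along an edge. Choose $i$ with $n2^{-i}<1/3$. At the start of any walk,
some coordinate is at least $1/3$, and it stays positive for $n$ steps. A closed
walk of length at most $n$ thus stays in the open star of a vertex of $X_0$.
Open stars are contractible, so the walk is null-homotopic.
\end{proof}

\subsection{From Complexes to Queries}

Let $Y$ be a finite connected complex with a base vertex $o$. Choose a coloring
$c$ of its vertices in which distinct neighbors of any vertex have distinct
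colors. If degrees are at most $\Delta$, then $\Delta^2+1$ colors suffice.
Suppose that each edge $e$ carries a tuple $\mathbf p_e$ of variables, called
\emph{parameters}. These tuples all have the same length, which may be zero.

\begin{definition}\label{def:query}
A \emph{query for $Y$} has a variable $y_t$ for each vertex $t$, together with
the parameters. It consists of the following atoms.
\begin{enumerate}
\item The atom $\rt(y_o)$.
\item For each edge $e=\{t,t'\}$, the two \emph{edge atoms}
$E_{c(t')}(\mathbf p_e,y_t,y_{t'})$ and $E_{c(t)}(\mathbf p_e,y_{t'},y_t)$.
\item A set of \emph{parameter atoms}. Each has its own predicate and contains
only parameters, and every parameter occurs in one of them.
\item For some of the triangular cells, a \emph{face atom}
$\mathit{face}(y_t,y_{t'},y_{t''})$ on the three corners.
\end{enumerate}
The associated set $\Sigma$ gives each predicate $E_i$ the key consisting of all
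positions but the last. The other predicates have no key.
\end{definition}

By the choice of $c$, every query for $Y$ satisfies $\Sigma$.

\begin{lemma}\label{lem:rigid}
If $Q$ is a query for $Y$, the only homomorphism from $Q$ to $Q$ is the
identity.
\end{lemma}

\begin{proof}
A homomorphism fixes the parameters and $y_o$, since they occur in atoms whose
predicates are used only once. If it fixes $y_t$, then by the keys it fixes
$y_{t'}$ for each neighbor $t'$ of $t$. The claim follows because $Y$ is
connected.
\end{proof}

We next unfold $Q$ as a guarded chase would, inventing new variables whenever we
follow an edge or enter a cell.

\begin{definition}
The \emph{unfolding} $U_L$ of $Q$ has a variable $z_w$ for each walk $w$ from
$o$ of length at most $L$. It contains the following atoms, in which parameters
are never renamed.
\begin{enumerate}
\item The parameter atoms and $\rt(z_\varepsilon)$, where $\varepsilon$ is the
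empty walk.
\item For each walk $we$ of length at most $L$, with $e$ leading from $t$ to
$t'$, the two edge atoms of $e$ with $y_t,y_{t'}$ renamed to $z_w,z_{we}$.
\item For each walk $w$ of length at most $L$ and each cell through its last
vertex $t$, a copy of the edge atoms of the cell and of its face atom, if any.
Here $y_t$ is renamed to $z_w$, and the other corners get fresh variables.
\end{enumerate}
\end{definition}

\begin{lemma}[Folding Lemma]\label{lem:fold}
If $Y$ is simply connected, then $U_L\equiv_\Sigma Q$ for some $L$.
\end{lemma}

\begin{proof}
Undoing the renamings gives $U_L\to Q$. Let $\kappa$ be the natural map from
$U_L$ to its chase, and abbreviate $\kappa(z_w)$ to $\kappa(w)$. As long as all
walks involved have length at most $L$, the keys give three facts.
\begin{enumerate}
\item[(a)] If $w$ and $w'$ end at the same vertex and $\kappa(w)=\kappa(w')$,
then $\kappa(we)=\kappa(w'e)$.
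\item[(b)] We have $\kappa(wee^{-1})=\kappa(w)$. Indeed, $z_{wee^{-1}}$ and
$z_w$ are the last arguments of two edge atoms that have the same predicate and
the same other arguments.
\item[(c)] Let $u$ run along the boundary of a cell, starting at the end of $w$.
By induction on $u$, the value $\kappa(wu)$ is the image under $\kappa$ of the
corner that $u$ reaches in the copy of the cell attached at $z_w$. In particular
$\kappa(wu)=\kappa(w)$ if $u$ goes once around the cell.
\end{enumerate}
Hence $\kappa$ is invariant under elementary homotopies between walks of length
at most $L$.

Fix a walk $w_t$ from $o$ to each vertex $t$, with $w_o=\varepsilon$. For each
edge $e$ from $t$ to $t'$, the walks $w_te$ and $w_{t'}$ are homotopic. Choose
$L$ so large that these finitely many homotopies use only walks of length at
most $L$. Then $\kappa(w_te)=\kappa(w_{t'})$.

Map $y_t$ to $\kappa(w_t)$ and each parameter $p$ to $\kappa(p)$. This preserves
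the root atom, the parameter atoms and the edge atoms. By~(c), it sends the face
atom of a cell through $t$ to the image of its copy at $z_{w_t}$. So
$Q\to\chase(U_L,\Sigma)$, and Lemma~\ref{lem:chase} applies.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:acyclic}
There is a fixed set $\Sigma_1$ of unary keys on binary predicates such that it
is undecidable whether a query is semantically acyclic under $\Sigma_1$. The
only other predicates needed are one unary and one ternary predicate.
\end{theorem}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:hard}. Let $Q$ be a query for $X$ with no
parameters and with a face atom for every triangle. We use $d^2+1$ colors, so
the schema and the set $\Sigma_1$ of keys do not depend on $X$. We show that $Q$
is semantically acyclic iff $X$ is simply connected.

\smallskip\noindent\textsl{``If''.}
By Lemma~\ref{lem:fold}, it suffices to check that $U_L$ is acyclic. Arrange the
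walks in a tree by the prefix relation. Give $\varepsilon$ the bag
$\{z_\varepsilon\}$ and give $we$ the bag $\{z_w,z_{we}\}$. For each copy of a
triangle attached at $z_w$, add a child of $w$ whose bag holds its three
corners. This is a tree decomposition, and each bag is covered by one atom.

\smallskip\noindent\textsl{``Only if''.}
Identify $y_v$ with $v$. The arguments of each atom of $Q$ then form a simplex
of $X$. Let $B$ be the instance on the vertices of $\widetilde X$ that contains
all lifts of all atoms of $Q$. The projection is a homomorphism
$\pi\colon B\to Q$. A vertex of $\widetilde X$ has at most one neighbor above
each vertex of $X$, so $B$ satisfies $\Sigma_1$.

Let $Q'$ be an acyclic witness, with a decomposition $(T,\chi)$ of width one and
a homomorphism $h\colon Q'\to Q$. Each nonempty set $h(\chi(m))$ lies within one
atom of $Q$ and is therefore a simplex. Root $T$ and lift these simplices from
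the top down. If a simplex meets that of its parent, choose the lift that agrees
with the parent's lift on their common face. Otherwise choose any lift. These
choices define a homomorphism $Q'\to B$.

By Lemma~\ref{lem:chase}, there is a homomorphism $g\colon Q\to B$. By
Lemma~\ref{lem:rigid}, $\pi\circ g$ is the identity. So $g$ sends every closed
walk of $X$ to a closed lift of that walk, and $X$ is simply connected.
\end{proof}

\begin{example}
Let $X$ be the boundary of a tetrahedron. Its query is cyclic and has no proper
endomorphism, but it is semantically acyclic under the keys. The query of a
triangulated torus is not semantically acyclic: its unfoldings map into the
infinite triangulated plane that covers the torus, and the query does not.
\end{example}

\section{Lower Bounds: Higher Widths}\label{sec:lower}

The previous reduction fails for $k\geq2$. A decomposition can keep one atom in
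place while a second one travels around a cycle of $X$ and returns. We prevent
this by making the keys depend on $M$ parameters, which are so many that keeping
all of them occupies $k-1$ atoms. A decomposition that keeps them all has only
one atom left for $X$. One that drops a parameter will lose all information
about its position in the universal cover.

\subsection{Spreading a Complex over Several Coordinates}

Fix $M\geq3$ and a finite connected simplicial complex $X$ with vertex set $V$
and degree at most $d$. For a simplex $s$ of $X$, let $Y_s$ be the following
complex on the vertex set $s^M$. Two tuples are joined by an edge of
\emph{direction} $j$ if they differ exactly in coordinate $j$. The cells are the
triangles whose edges have one direction, and the 4-cycles that alternate
between two directions. We call the latter \emph{squares}.

Let $Y$ be the union of all the $Y_s$. Its degree is at most $Md$. The
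\emph{support} of a vertex $t$ is the simplex $\supp(t)=\{t_1,\dots,t_M\}$. We
write $\bar v$ for $(v,\dots,v)$, and we take a vertex of this form as the base
vertex $o$.

\begin{lemma}\label{lem:Y}
The complex $Y$ is connected. If $X$ is simply connected, then so is $Y$.
\end{lemma}

\begin{proof}
Each $Y_s$ is simply connected. Indeed, the squares allow us to sort the steps
of a closed walk by direction. Two consecutive steps in one direction can then
be merged by a triangle or canceled. A closed walk with at most one step in each
direction is empty.

For each vertex $t$, choose a walk $\gamma_t$ in $Y_{\supp(t)}$ from $t$ to
$\overline{t_1}$. For equal or adjacent $u,v\in V$, choose a walk $\delta_{uv}$
in $Y_{\{u,v\}}$ from $\bar u$ to $\bar v$. These walks show that $Y$ is
connected.

An edge from $t$ to $t'$ in $Y_s$ is homotopic, within $Y_s$, to
$\gamma_t\,\delta_{t_1t'_1}\,\gamma_{t'}^{-1}$. So every closed walk at $o$ is
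homotopic to one obtained from a closed walk of $X$ by replacing each step $uv$
with $\delta_{uv}$. This replacement respects elementary homotopies. Each such
homotopy takes place in a simplex $s$, and $Y_s$ is simply connected.
\end{proof}

For the rest of this section, $Q$ is a query for $Y$ without face atoms, in
which the edges of direction $j$ carry the single parameter $p_j$. The edge
atoms are thus ternary, and their keys have two attributes. We specify the
parameter atoms later. The variables $y_t$ are called \emph{vertex variables}.

\subsection{A Countermodel}

Let $\ZZ F_v$ be the group of finite integer combinations of elements of $F_v$.
The \emph{weight} of a combination is the sum of its coefficients. For adjacent
$u,v$, lifting the edge gives a bijection $F_u\to F_v$. Let
$\varphi_{uv}\colon\ZZ F_u\to\ZZ F_v$ be its linear extension, and let
$\varphi_{vv}$ be the identity. These maps preserve weight. Moreover,
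$\varphi_{vw}\circ\varphi_{uv}=\varphi_{uw}$ whenever $u,v,w$ lie in one
simplex.

\begin{definition}
A \emph{section} on $N\subseteq V$ assigns to each $v\in N$ an element
$\sigma(v)\in\ZZ F_v$ of weight one, such that
$\varphi_{uv}(\sigma(u))=\sigma(v)$ for all adjacent $u,v\in N$. A \emph{mask}
assigns to each $v\in V$ an arbitrary element $f(v)\in\ZZ F_v$ of weight zero.
\end{definition}

\begin{lemma}\label{lem:section}
\begin{enumerate}
\item[(1)] If there is a section on $V$, then $X$ is simply connected.
\item[(2)] Suppose that all closed walks of length at most $n$ are
null-homotopic, and let $|N|\leq n$. Then there is a section on $N$, and every
section on a simplex $s\subseteq N$ extends to one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficients of a section on $V$ form an integer function on the
vertices of $\widetilde X$. This function is constant along edges, hence
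constant. On each $F_v$ it has finite support and sum one, so $|F_v|=1$. All
lifts of closed walks are then closed.

(2) Simple cycles within $N$ have length at most $n$, so all closed walks within
$N$ are null-homotopic. The composite of the maps $\varphi$ along a walk within
$N$ therefore depends only on its ends. Choose a value at one vertex of each
connected component of $N$ and transport it along walks. In the component of
$s$, start from a given value.
\end{proof}

For a mask $f$ and a vertex $t$ of $Y$, put
$f[t,j]=\varphi_{t_jt_1}(f(t_j))$. We define an instance $B$. Its elements are
the pairs $(p_j,f)$, where $f$ is a mask, and the pairs $(y_t,a)$, where
$a\in\ZZ F_{t_1}$ has weight one. The root atom and the parameter atoms of $Q$
hold in $B$ for all choices of second components. For each edge from $t$ to $t'$
of direction $j$, the instance contains
$E_{c(t')}\bigl((p_j,f),(y_t,a),(y_{t'},a')\bigr)$ iff
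\begin{equation}\label{eq:edge}
a'-f[t',j]=\varphi_{t_1t'_1}\bigl(a-f[t,j]\bigr).
\end{equation}
Projection to first components is a homomorphism $B\to Q$. The instance $B$
satisfies the keys: the color and $t$ determine $t'$, and then \eqref{eq:edge}
determines $a'$.

Let $f_1,\dots,f_M$ be masks. For $i\neq j$ we have $t_i=t'_i$. The supports of
$t$ and $t'$ lie in one simplex, so $\varphi_{t_1t'_1}(f_i[t,i])=f_i[t',i]$.
Hence \eqref{eq:edge}, with $f=f_j$, is equivalent to
\begin{equation}\label{eq:all}
a'-\sum_{i=1}^M f_i[t',i]
=\varphi_{t_1t'_1}\Bigl(a-\sum_{i=1}^M f_i[t,i]\Bigr).
\end{equation}

\begin{lemma}\label{lem:nohom}
If $Q\to B$, then $X$ is simply connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, a homomorphism has the form $p_j\mapsto(p_j,f_j)$ and
$y_t\mapsto(y_t,a_t)$. Put $b_t=a_t-\sum_i f_i[t,i]$, which has weight one. By
\eqref{eq:all}, we have $b_{t'}=\varphi_{t_1t'_1}(b_t)$ along every edge of $Y$.
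For adjacent $u,v\in V$, following a walk in $Y_{\{u,v\}}$ gives
$b_{\bar v}=\varphi_{uv}(b_{\bar u})$. So $v\mapsto b_{\bar v}$ is a section on
$V$, and Lemma~\ref{lem:section}(1) applies.
\end{proof}

For a set $S$ of variables of $Q$, let $\supp(S)$ be the union of the sets
$\supp(t)$ with $y_t\in S$.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Suppose that all closed walks of $X$ of length at most $n$ are null-homotopic.
Let $h\colon Q'\to Q$, and let $(T,\chi)$ be a tree decomposition of $Q'$ with
the following properties.
\begin{enumerate}
\item[(i)] For each node $m$, the set $N_m=\supp(h(\chi(m)))$ has at most $n$
elements.
\item[(ii)] For all adjacent nodes $m,m'$, the set $S=h(\chi(m)\cap\chi(m'))$
omits a parameter, or $\supp(S)$ is empty or a simplex.
\end{enumerate}
Then $Q'\to B$.
\end{lemma}

\begin{proof}
A \emph{local solution} at $m$ consists of masks $f_1,\dots,f_M$ and a section
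$\sigma$ on $N_m$. It gives values to the variables in $h(\chi(m))$ by
\[
p_j\mapsto(p_j,f_j),\qquad
y_t\mapsto\Bigl(y_t,\ \sigma(t_1)+\sum_i f_i[t,i]\Bigr).
\]
By \eqref{eq:all}, these values satisfy every atom of $Q$ whose variables lie in
$h(\chi(m))$. We choose local solutions so that adjacent nodes give the same
values to the set $S$ in~(ii). Sending each variable $x$ of $Q'$ to the value of
$h(x)$, at any node whose bag contains $x$, is then a well-defined homomorphism.

Root $T$. At the root, take zero masks and any section, using
Lemma~\ref{lem:section}(2). Suppose that $(f_1,\dots,f_M,\sigma)$ has been
chosen at $m$, and let $m'$ be a child. Note that
$\supp(S)\subseteq N_m\cap N_{m'}$.

If $\supp(S)$ is empty or a simplex, keep the masks. Extend the restriction of
$\sigma$ to $\supp(S)$ to a section on $N_{m'}$, again by
Lemma~\ref{lem:section}(2). No value on $S$ changes.

Otherwise $p_j\notin S$ for some $j$. Take any section $\sigma'$ on $N_{m'}$.
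Keep all masks except $f_j$, and replace $f_j$ by the mask
\[
f'_j(v)=\begin{cases}
f_j(v)+\sigma(v)-\sigma'(v)&\text{if }v\in N_m\cap N_{m'},\\
f_j(v)&\text{otherwise.}
\end{cases}
\]
The parameters in $S$ keep their values. Let $y_t\in S$. Both $\sigma$ and
$\sigma'$ are sections on $\supp(t)$, so
$f'_j[t,j]=f_j[t,j]+\sigma(t_1)-\sigma'(t_1)$. Thus $y_t$ also keeps its value.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:higher}
For every $k\geq2$ there are a fixed schema of arity three and a fixed set
$\Sigma_k$ of keys, each with two attributes, such that $\SemGHW_k$ is
undecidable for $\Sigma_k$.
\end{theorem}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:hard}, with $n=3(k+1)$. Put $M=3(k-1)$, and
split the parameters among $k-1$ ternary parameter atoms. We color $Y$ with
$(Md)^2+1$ colors, so the schema and the keys depend only on $k$. We show that
$Q$ has a witness iff $X$ is simply connected.

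\smallskip\noindent\textsl{``If''.}
By Lemmas~\ref{lem:Y} and~\ref{lem:fold}, it suffices to show that $U_L$ has ghw
at most $k$. Arrange the walks in a tree as before, and add all parameters to
the bags $\{z_\varepsilon\}$ and $\{z_w,z_{we}\}$. Each of these bags is covered
by the $k-1$ parameter atoms and one more atom.

A copy of a triangle of direction $j$ at $z_w$ gets a child of $w$, whose bag
holds $p_j$ and the three corners. Now consider a copy of a square with
directions $i,j$ and corners $z^0=z_w,z^1,z^2,z^3$ in cyclic order. It gets a
child and a grandchild of $w$, with the respective bags
\[
\{p_i,p_j,z^0,z^1,z^2\}\quad\text{and}\quad\{p_i,p_j,z^0,z^2,z^3\}.
\]
Each of these additional bags is covered by the atoms of two consecutive edges
of the cell.

\smallskip\noindent\textsl{``Only if''.}
Let $Q'$ be a witness, with a decomposition $(T,\chi)$ of ghw at most $k$ and a
homomorphism $h\colon Q'\to Q$. Each set $h(\chi(m))$ is covered by $k$ atoms of
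$Q$. The supports of the vertex variables of one atom lie in one simplex. Hence
$|N_m|\leq3k$, which is condition~(i) of Lemma~\ref{lem:lift}.

For~(ii), suppose that $\ell$ of the covering atoms are not parameter atoms.
Each of these contains at most one parameter. If $\ell\geq2$, then $h(\chi(m))$
contains at most $3(k-\ell)+\ell\leq3k-4<M$ parameters, so one is omitted. If
$\ell\leq1$, then all its vertex variables belong to one atom, so $N_m$ is empty
or a simplex. Either property passes to subsets of $h(\chi(m))$.

Thus $Q'\to B$. Lemma~\ref{lem:chase} gives $Q\to B$, and $X$ is simply
connected by Lemma~\ref{lem:nohom}.
\end{proof}

Whether a given query is a witness is decidable, so we also obtain the
following.

\begin{corollary}
Let $k\geq1$. Under $\Sigma_k$, the size of a smallest witness is not bounded by
any computable function of the size of the query.
\end{corollary}

\section{Upper Bounds: Clouds}\label{sec:upper}

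This section proves that unary FDs behave very differently once $k\geq2$.

\begin{theorem}\label{thm:np}
Fix $k\geq2$. If a query $Q$ has a witness of ghw at most $k$ under a set
$\Sigma$ of unary FDs, then it has one of size polynomial in the size of $Q$.
The problem $\SemGHW_k$ for unary FDs is \NP-complete. The upper bound holds for
unbounded arity, and the lower bound holds for one binary predicate and
$\Sigma=\emptyset$.
\end{theorem}

After replacing $Q$ by its chase, we may assume that $Q$ satisfies $\Sigma$.

\subsection{Trees of Clouds}

\begin{definition}
There is a \emph{step} from $x$ to $y$ if, for some FD $r\colon\{i\}\to j$ in
$\Sigma$, some $r$-atom of $Q$ has $x$ at position $i$ and $y$ at position $j$.
For a set $S$ of variables, $\cloud(S)$ is the set of variables reachable from
$S$ in zero or more steps. We write $\cloud(x)$ for $\cloud(\{x\})$.
\end{definition}

A \emph{piece} is the set of variables of a nonempty set of at most $k$ atoms of
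$Q$. The number $b$ of pieces is at most $|Q|^k$. A \emph{piece tree}
$\tau=(T,\beta)$ is a finite tree with a piece $\beta(m)$ at each node. It
defines two instances.

\begin{definition}
The elements of $\tree(\tau)$ are the pairs $(m,x)$ with $x\in\beta(m)$, where
$(m,x)$ and $(m',x)$ are identified for adjacent $m,m'$ and
$x\in\beta(m)\cap\beta(m')$. We write $\langle m,x\rangle$ for the class of
$(m,x)$.

The elements of $\tree^+(\tau)$ are the pairs $(m,x)$ with
$x\in\cloud(\beta(m))$, where $(m,x)$ and $(m',x)$ are identified for adjacent
$m,m'$ and $x\in\cloud(\beta(m)\cap\beta(m'))$. We write $[m,x]$ for the class.

In both instances the atoms are, for each node $m$, the copies at $m$ of the
atoms of $Q$ whose variables lie in $\beta(m)$.
\end{definition}

Since $T$ is a tree, we have the following criterion.
\begin{quote}
$(*)$\quad $[m,x]=[m',x']$ iff $x=x'$ and $x\in\cloud(\beta(u)\cap\beta(u'))$ for
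every edge $uu'$ on the path from $m$ to $m'$.
\end{quote}
The first lemma says that gluing along clouds leaves the FDs nothing to fold.

\begin{lemma}\label{lem:model}
The instance $\tree^+(\tau)$ satisfies $\Sigma$.
\end{lemma}

\begin{proof}
Consider an FD $r\colon\{i\}\to j$ of $\Sigma$. Suppose that a copy of an
$r$-atom $\alpha$ at $m$ and a copy of an $r$-atom $\alpha'$ at $m'$ agree at
position $i$. By $(*)$, the atoms $\alpha$ and $\alpha'$ have the same variable
$x$ at position $i$, and $x\in\cloud(\beta(u)\cap\beta(u'))$ for all edges $uu'$
between $m$ and $m'$. As $Q$ satisfies $\Sigma$, they also have the same
variable $y$ at position $j$. There is a step from $x$ to $y$, so $y$ lies in
all these clouds too. Hence $[m,y]=[m',y]$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $Q$ has a witness, then $Q\to\tree^+(\tau)$ for some piece tree $\tau$.
\end{lemma}

\begin{proof}
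Let $Q'$ be a witness, with a decomposition $(T,\chi)$ of ghw at most $k$ and a
homomorphism $h\colon Q'\to Q$. For each node $m$, choose a piece
$\beta(m)\supseteq h(\chi(m))$, using the images of the covering atoms. Send
$x\in\chi(m)$ to $[m,h(x)]$. If $x$ lies in the bags of adjacent nodes $m,m'$,
then $h(x)\in\beta(m)\cap\beta(m')$, so this map is well defined. It is a
homomorphism $Q'\to\tree^+(\tau)$. Now apply Lemmas~\ref{lem:model}
and~\ref{lem:chase}.
\end{proof}

We next trim the tree. Keeping only the matched nodes and the branching nodes is
the argument behind the Squid Lemma of~\cite{CGK13}. The paths between them can
be shortened because there are few clouds.

\begin{lemma}\label{lem:trim}
If $Q\to\tree^+(\tau)$ for some $\tau$, then this holds for some $\tau$ with at
most $2|Q|(b+1)$ nodes.
\end{lemma}

\begin{proof}
By $(*)$, we have $Q\to\tree^+(\tau)$ iff there are a homomorphism
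$\eta\colon Q\to Q$ and a node $m_\alpha$ for each atom $\alpha$ of $Q$ such
that:
\begin{enumerate}
\item[(a)] $\eta(\vars(\alpha))\subseteq\beta(m_\alpha)$; and
\item[(b)] if $x$ occurs in both $\alpha$ and $\alpha'$, then
$\eta(x)\in\cloud(\beta(u)\cap\beta(u'))$ for every edge $uu'$ on the path from
$m_\alpha$ to $m_{\alpha'}$.
\end{enumerate}
Restrict $T$ to the least subtree that contains all the $m_\alpha$. Call a node
\emph{marked} if it is some $m_\alpha$ or has degree at least three. All leaves
are among the $m_\alpha$. So there are fewer than $2|Q|$ marked nodes, and they
are joined by fewer than $2|Q|$ paths with unmarked interiors.

Suppose that two interior nodes of one such path carry the same piece. Delete
the nodes between them and identify the two. Each edge on the new path from
$m_\alpha$ to $m_{\alpha'}$ joins the same two pieces as some edge on the old
path, so (a) and (b) still hold. We repeat this until each of the paths has at
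most $b$ interior nodes.
\end{proof}

\subsection{Realizing Clouds at Width Two}

It remains to make the chase perform the identifications in $\tree^+(\tau)$.
This is the only part of the upper bound that uses $k\geq2$.

\begin{lemma}[Cloud Lemma]\label{lem:realize}
For every piece tree $\tau$ there is a query $Q_\tau$ of ghw at most $k$, of
size polynomial in the sizes of $\tau$ and $Q$, such that $Q_\tau\to Q$ and
$\tree^+(\tau)\to\chase(Q_\tau,\Sigma)$.
\end{lemma}

\begin{proof}
For each $x$ and each $y\in\cloud(x)$, fix a shortest sequence $P(x,y)$ of steps
from $x$ to $y$, together with an atom and an FD that justify each step. A
\emph{copy} of $P(x,y)$ consists of separately renamed copies of these atoms.
Consecutive copies share only the variable at which one step ends and the next
begins. The sequence $P(x,x)$ is empty, and a copy of it ends where it starts.

\smallskip\noindent\textsc{Construction.}
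Start with $\tree(\tau)$. For each node $m$, all $x,x'\in\beta(m)$, possibly
equal, and each $y\in\cloud(x)\cap\cloud(x')$, add a \emph{bridge}. It consists
of a copy of $P(x,y)$ that starts at $\langle m,x\rangle$ and a copy of
$P(x',y)$ that starts at $\langle m,x'\rangle$, with a common end. This end is
$\langle m,y\rangle$ if $y\in\{x,x'\}$, and a fresh variable otherwise. All other
variables of the bridge are fresh. Let $Q_\tau$ be the result. It has polynomial
size, and undoing the renamings gives $Q_\tau\to Q$.

\smallskip\noindent\textsc{Width.}
Give node $m$ the bag $\{\langle m,x\rangle\mid x\in\beta(m)\}$. It is covered
by copies of the atoms that define $\beta(m)$. A nonempty bridge at $m$ is a
chain of atoms $\alpha_1,\dots,\alpha_\ell$ with linking variables
\[
z_0=\langle m,x\rangle,\quad z_1,\ \dots,\ z_{\ell-1},\quad
z_\ell=\langle m,x'\rangle.
\]
The atom $\alpha_i$ contains $z_{i-1}$ and $z_i$, and its other variables occur
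nowhere else. Attach to $m$ a path of $\ell$ new nodes, the $i$-th of which has
the bag $\vars(\alpha_i)\cup\{z_\ell\}$. This gives a tree decomposition of
$Q_\tau$. Each new bag is covered by the two atoms $\alpha_i$ and $\alpha_\ell$.

\smallskip\noindent\textsc{The chase.}
Let $\kappa$ be the natural map from $Q_\tau$ to its chase. If two copies of
$P(x,y)$ start at the same variable, then their ends have the same image under
$\kappa$. This follows by applying the FDs of $P(x,y)$ one after another.

For $y\in\cloud(\beta(m))$, choose $x\in\beta(m)$ with $y\in\cloud(x)$. Let
$g(m,y)$ be the image under $\kappa$ of the end of a copy of $P(x,y)$ that
starts at $\langle m,x\rangle$. Such a copy exists, and we have just seen that
its choice does not matter. The choice of $x$ does not matter either, because of
the bridge for $x,x',y$.

Let $m,m'$ be adjacent and $y\in\cloud(\beta(m)\cap\beta(m'))$. We can choose
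$x\in\beta(m)\cap\beta(m')$, and then $\langle m,x\rangle=\langle m',x\rangle$.
Hence $g(m,y)=g(m',y)$, so $g$ is well defined on $\tree^+(\tau)$. Finally, for
$y\in\beta(m)$ the choice $x=y$ gives $g(m,y)=\kappa(\langle m,y\rangle)$. So
$g$ preserves all atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Suppose that $Q$ has a witness. By Lemmas~\ref{lem:complete} and~\ref{lem:trim},
we have $Q\to\tree^+(\tau)$ for some $\tau$ of polynomial size.
Lemma~\ref{lem:realize} gives $Q_\tau\to Q$ and $Q\to\chase(Q_\tau,\Sigma)$. So
$Q_\tau$ is a witness of polynomial size, and it comes with a decomposition of
polynomial size. An \NP{} algorithm guesses such a query, its decomposition with
covering atoms, and the two homomorphisms of Lemma~\ref{lem:chase}.

Hardness follows by the argument of~\cite{DKV02}. Given a graph $G$, let $Q$ be
the symmetric edge relation of the disjoint union of $G$ and the clique
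$K_{2k}$. If $G$ is $2k$-colorable, then $Q$ is equivalent to $K_{2k}$, which is
covered by $k$ atoms. Conversely, a witness has no loops, and its bags have size
at most $2k$. It is therefore $2k$-colorable, and so is $G$. For $k\geq2$,
deciding $2k$-colorability is \NP-hard.
\end{proof}

\section{Treewidth}\label{sec:tw}

Both constructions carry over to treewidth.

\begin{theorem}
\begin{enumerate}
\item[(1)] For every $k\geq2$, the problem $\SemTW_k$ for unary FDs is
\NP-complete, and witnesses of polynomial size suffice.
\item[(2)] For every $k\geq4$, the problem $\SemTW_k$ is undecidable for a fixed
set of keys with two attributes over a schema of arity three.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In Section~\ref{sec:upper}, let a piece be any set of at most $k+1$
variables of $Q$. There are still polynomially many pieces. Allow steps only
through atoms with at most $k+1$ distinct variables. These are the only atoms
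that have copies in $\tree^+(\tau)$, so Lemma~\ref{lem:model} still holds. In
Lemma~\ref{lem:complete}, take $\beta(m)=h(\chi(m))$. Lemma~\ref{lem:trim} is
unchanged.

In Lemma~\ref{lem:realize}, decompose a bridge by a path with the bags
$\{z_{i-1},z_i,z_\ell\}$, and attach to the $i$-th node a leaf with the bag
$\vars(\alpha_i)$. All bags have size at most $k+1$. An element
$\langle m,x\rangle$ may now occur in no atom of $Q_\tau$. We drop such elements
from the bags and let $\kappa$ fix them. For hardness, use $K_{k+1}$ in place of
$K_{2k}$.

(2) In Section~\ref{sec:lower}, take $M=k-1$ and $n=3(k+1)$, and use one unary
parameter atom per parameter. The decomposition of $U_L$ in the proof of
Theorem~\ref{thm:higher} has bags of size at most $\max(M+2,5)=k+1$. So $Q$ has
a witness if $X$ is simply connected.

Conversely, take a witness and a decomposition whose bags have size at most
$k+1$. Condition~(i) of Lemma~\ref{lem:lift} is immediate. After merging equal
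adjacent bags, any two adjacent bags share at most $k=M+1$ variables. If the
image of their intersection contains all $M$ parameters, it contains at most one
vertex variable. So condition~(ii) holds too. By Lemmas~\ref{lem:lift},
\ref{lem:chase} and~\ref{lem:nohom}, $X$ is simply connected.
\end{proof}

\section{Conclusions and Related Work}

We have located the border of decidability for semantic generalized hypertree
width under keys and FDs, in terms of the width, the arity and the size of the
keys. The decidable cases in Figure~\ref{fig:results} are all \NP-complete, as
is the problem without constraints. Under unary keys, width two is easier to
recognize than width one. In an acyclic unfolding, the elements determined by
one variable may form an entire universal cover. At width two, bridges reduce
them to a finite cloud.

The closest earlier works are~\cite{BGP16,Fig16,BFGP20}. Their lower bounds for
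equality constraints concern general EGDs and do not cover keys. Their positive
results for unary FDs and binary predicates should not be read as covering
acyclicity at every arity. The theorem of~\cite{Fig16} concerns treewidth, and
acyclicity differs from treewidth one as soon as ternary atoms are present.
Theorem~\ref{thm:acyclic} shows that one unconstrained ternary predicate already
causes undecidability.

Several ingredients come from elsewhere. Clouds, the trimming of query matches,
and the passage from polynomially many clouds to \NP{} are due to Cal\`\i,
Gottlob and Kifer~\cite{CGK13}. Their clouds are sets of derived atoms, and they
admit only EGDs whose application creates no new atoms. Our clouds are sets of
determined variables, and our FDs do create new atoms. Closing sets of variables
under FDs is classical. It has been used to define width
measures~\cite{Adl08} and to classify enumeration problems~\cite{CK18}. What
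Section~\ref{sec:upper} adds is that gluing along such closures characterizes
the existence of an equivalent query of width exactly as prescribed.

The unfolding of a query into pieces corresponds to the existential cover games
of~\cite{CD05}. The chase under unary keys is a form of Stallings
folding~\cite{Sta83}. The masks of Section~\ref{sec:lower} hide a global
inconsistency from a bounded number of pebbles, in the spirit of Cai, F\"urer
and Immerman~\cite{CFI92}.

For treewidth, our results leave open the cases $k=2$ and $k=3$ under FDs that
are not unary.

\end{document}
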